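\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[centering,margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Xc{\mathcal X}
\def\Tc{\mathcal T}
\def\Bc{\mathcal B}
\def\Mb{\overline{\mathcal M}}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\dist{\operatorname{dist}}

\begin{document}

\title{A McShane identity for the seven-colored flower}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The semi-classical limit of the genus 2 spherical DAHA is a one-parameter deformation of the Teichm\"uller space of a closed genus 2 surface, carried by the cluster Poisson variety of type $X_7$. We show that the deformation parameter behaves like a boundary length: it satisfies a McShane identity. We also compute the Weil--Petersson volume of the deformed moduli space. In the undeformed case the identity says that $\sum (1+e^{\ell/2})^{-1}=\frac12$ on every closed hyperbolic surface of genus 2, where $\ell$ runs over the lengths of the separating simple closed geodesics and of the pants decompositions by non-separating ones.
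\end{abstract}

\section{Introduction}

McShane discovered that the simple closed geodesics on a once-punctured hyperbolic torus satisfy $\sum_\gamma(1+e^{\ell_\gamma})^{-1}=\frac12$, see~\cite{McS98}. Mirzakhani extended this identity to surfaces with boundary, and computed Weil--Petersson volumes by integrating it~\cite{Mir07a}. These identities share out the length of a boundary component among simple geodesics, so they do not pass directly to closed surfaces. The known substitutes are the dilogarithm identity of Luo and Tan~\cite{LT14} and, in genus 2, an identity for the angles at a Weierstrass point~\cite{McS06,TWZ06}.

The closed surface $\Sigma$ of genus 2 has, however, a hidden parameter. In~\cite{AS19}, Arthamonov and Shakirov introduced the genus 2 spherical DAHA, which depends on two parameters $q,t$ and carries an action of the mapping class group $\Gamma$ of $\Sigma$. It deforms the skein algebra of $\Sigma$, see~\cite{CS21}, and its classical limit deforms the character variety~\cite{Art23}. Building on~\cite{CS23}, the authors of~\cite{ACD+24} embedded it into the quantum cluster variety of exceptional type $X_7$, their ``seven-colored flower''. In the semi-classical limit $t$ becomes, up to sign and inversion, the Casimir function $e^\tau$ of that variety, and the positive locus $\tau=0$ is the Teichm\"uller space of $\Sigma$. For the genus 1 DAHA the analogous parameter is the boundary length of a one-holed torus. In genus 2 there is no boundary.

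In this paper we treat $\tau$ as a boundary length with no fixed location. Every positive point of the $X_7$ variety assigns a length $\ell_\gamma$ to each simple closed curve on $\Sigma$. We show in Proposition~\ref{prop:cut} that cutting along \emph{any} non-separating curve of length $\ell$ leaves a genuine hyperbolic surface, whose two boundary lengths are $\ell+2\tau$ and $|\ell-2\tau|$ if $\tau\ge0$. Such a shift is what one expects from physics, where $X_7$ describes the genus 2 gauge theory with a mass~\cite{CV13}. Relations of the quantum algebra supported on subsurfaces are studied in~\cite{Pre26}.

Call a pants decomposition of $\Sigma$ a \emph{theta decomposition} if its three curves are non-separating, and write $\ell_P$ for its total length. Our main result, Theorem~\ref{thm:main}, is the identity
$$
\sum_P\log\frac{e^{\ell_P/2}+e^{\tau}}{e^{\ell_P/2}+e^{-\tau}}
+\frac12\sum_s\log\frac{e^{\ell_s/2}+e^{2\tau}}{e^{\ell_s/2}+e^{-2\tau}}=\tau,
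$$
where $P$ runs over theta decompositions and $s$ over separating curves. As far as we know, it is the first McShane identity of Mirzakhani's form on an exceptional cluster variety. Its derivative at $\tau=0$ is a statement of classical hyperbolic geometry, which we have not found in the literature: on every closed hyperbolic surface of genus 2,
$$
\sum_P\frac1{1+e^{\ell_P/2}}+\sum_s\frac1{1+e^{\ell_s/2}}=\frac12 .
$$
Our second result, Theorem~\ref{thm:volume}, gives the volume of the deformed moduli space:
$$
V(\tau)=\frac{(\tau^2+\pi^2)^3}{45}-\frac{\pi^6}{432}.
$$

The proof has two halves. In Section~\ref{sec:tree} we read Mirzakhani's identities on subsurfaces as the conservation law for a flow on a tree, and deduce that the sum is at most $\tau$ for $\tau>0$. The idea of such a flow is Bowditch's~\cite{Bow96}, and the tree is the complex of cycles of Bestvina, Bux and Margalit~\cite{BBM10}. In Section~\ref{sec:volume} we compute $V(\tau)$ independently, by a symplectic reduction argument in the spirit of~\cite{Wol85,Mir07b}. The two sides of the inequality then turn out to have the same integral. All our results are semi-classical: we do not address the spectral problem for the quantum algebra raised in~\cite[Section 6]{ACD+24}.

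\section{McShane identities in genera 0 and 1}

In this section we take two linear combinations of Mirzakhani's identities. Throughout the paper a \emph{curve} is an isotopy class of essential non-peripheral simple closed curves, and $d_\gamma=\ell_\gamma/2$ is its half-length. Put
$$
h_u(y)=\log\frac{1+e^{y+u}}{1+e^{y-u}} .
$$
This function is odd in $u$. For $u>0$ it is positive and strictly increasing in $y$. It satisfies
\begin{align}
\label{eq:edge} h_u(y)+h_u(-y)&=2u,\\
\label{eq:diff} h_{u+\tau}(-y)-h_{u-\tau}(-y)&=h_\tau(u-y)+h_\tau(-u-y).
\end{align}
On a hyperbolic surface with boundary lengths $L_1,\dots,L_n$, other than a pair of pants, the identity of~\cite{Mir07a} reads
\begin{equation}
\tag{$M_i$}
L_i=2\sum_{\{\beta,\gamma\}}h_{L_i/2}(-d_\beta-d_\gamma)
+\sum_{j\ne i}\sum_\gamma\big(h_{(L_i+L_j)/2}+h_{(L_i-L_j)/2}\big)(-d_\gamma).
\end{equation}
The first sum is over pairs bounding a pair of pants with the $i$-th boundary. The second is over curves bounding one with the $i$-th and $j$-th boundaries. The identity is preserved when any $L_j$ changes sign, so we allow all real $L_j$, the value $0$ being a cusp.

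\subsection{Genus 0}
Consider a four-holed sphere with $L_1=2d_\alpha+2\tau$, $L_2=2d_\alpha-2\tau$ and $L_3=L_4=2d_\beta$. Its curves are of three types, according to the splitting $12|34$, $13|24$ or $14|23$ of the boundary. In the combination $(M_1)-(M_2)+(M_3)-(M_4)$ a curve $\gamma$ of these types contributes, respectively, the value at $-d_\gamma$ of
$$
2h_{2\tau},\qquad 2h_{d_\alpha+d_\beta+\tau}-2h_{d_\alpha+d_\beta-\tau},\qquad 2h_{d_\alpha-d_\beta+\tau}-2h_{d_\alpha-d_\beta-\tau}.
$$
Dividing by 2 and using~\eqref{eq:diff}, we get
\begin{multline}
\label{eq:g0}
2\tau=\sum_{12|34}h_{2\tau}(-d_\gamma)
+\sum_{13|24}\big(h_\tau(d_\alpha+d_\beta-d_\gamma)+h_\tau(-d_\alpha-d_\beta-d_\gamma)\big)\\
+\sum_{14|23}\big(h_\tau(d_\alpha-d_\beta-d_\gamma)+h_\tau(d_\beta-d_\alpha-d_\gamma)\big).
\end{multline}

\subsection{Genus 1}
Consider a two-holed torus with $L_1=2d_\alpha+2\tau$ and $L_2=2d_\alpha-2\tau$. In the same way $(M_1)-(M_2)$ gives
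\begin{equation}
\label{eq:g1}
2\tau=\sum_s h_{2\tau}(-d_s)+\sum_{\{\beta,\gamma\}}\big(h_\tau(d_\alpha-d_\beta-d_\gamma)+h_\tau(-d_\alpha-d_\beta-d_\gamma)\big).
\end{equation}
Here $s$ runs over separating curves, and $\{\beta,\gamma\}$ over pairs of distinct disjoint non-separating curves.

\section{Geodesic lengths on the cluster variety $X_7$}

In this section we attach a length to every curve on $\Sigma$ at every positive point of the cluster variety, and compare these lengths with hyperbolic ones.

\subsection{Cluster coordinates}
The quiver $X_7$ has arrows $2i\rightrightarrows 2i-1\to7\to2i$ for $i=1,2,3$. We call $\{2i-1,2i\}$ its $i$-th petal. Let $\Xc=\R_{>0}^7$ be the positive part of its cluster Poisson variety, with coordinates $y_1,\dots,y_7$. The symplectic leaves $\Xc_\tau$ are the level sets of
$$
\tau=\log y_7+\tfrac12\log(y_1\cdots y_6).
$$

Define $d_i>0$ and $u_i\in\R$ by
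$$
y_{2i-1}^{1/2}=p_i,\qquad y_{2i}^{-1/2}=p_i^-,\qquad\text{where}\quad
p_i=\frac{\cosh u_i}{\sinh d_i},\quad p_i^\pm=\frac{\cosh(u_i\pm d_i)}{\sinh d_i}.
$$
This is a diffeomorphism $\R_{>0}^2\simeq\R_{>0}\times\R$. Its inverse is read off from
$$
p_i^-p_i^+=p_i^2+1,\qquad p_i^++p_i^-=2p_i\cosh d_i,\qquad p_i^+-p_i^-=2\sinh u_i .
$$
Put $\ell_i=2d_i$ and $\theta_i=2u_i$. A short computation gives $d\ell_i\wedge d\theta_i=\pm\, d\log y_{2i-1}\wedge d\log y_{2i}$, with a sign independent of $i$. We rescale the cluster bracket so that $\{\ell_i,\theta_i\}=1$. The symplectic form on $\Xc_\tau$ is then $\omega=\sum_i d\ell_i\wedge d\theta_i$.

Fix a theta decomposition $B_1,B_2,B_3$, and three disjoint curves $A_1,A_2,A_3$ such that $A_i$ misses $B_i$ and meets each of the other $B_j$ once. (Our $B_1$ is $B_{23}$ in~\cite{ACD+24}.) The trace functions of~\cite{ACD+24} are
\begin{equation}
\label{eq:G}
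\begin{aligned}
G_{B_1}&=(y_1y_2)^{\frac12}+(y_2/y_1)^{\frac12}+(y_1y_2)^{-\frac12}=2\cosh d_1,\\
G_{A_1}&=e^\tau(y_4y_6)^{-\frac12}+G_{B_1}(y_3y_5)^{\frac12}+e^{-\tau}(y_4y_6)^{\frac12}(1+y_3)(1+y_5)\\
&=e^\tau p_2^-p_3^-+2\cosh d_1\,p_2p_3+e^{-\tau}p_2^+p_3^+,
\end{aligned}
\end{equation}
and their images under permutations of the petals. We use the following facts from~\cite{CS23} and~\cite[Sections 4.3 and 7]{ACD+24}, specialized to $q=1$.
\begin{itemize}
\item The group $\Gamma$ acts on $\Xc$ by cluster transformations, preserving $\tau$ and the bracket.
\item The Dehn twist $t_{B_i}$ is the mutation at $2i-1$ followed by the transposition of the $i$-th petal. It sends $u_i$ to $u_i+d_i$ and fixes the other coordinates $d_j,u_j,\tau$.
\item For any two of the six curves, $t_\alpha(G_\beta)=G_\beta$ if they are disjoint, and
\begin{equation}
\label{eq:twist}
t_\alpha^{\pm1}(G_\beta)=\tfrac12G_\alpha G_\beta\pm2\{G_\alpha,G_\beta\}\quad\text{if they meet once.}
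\end{equation}
\end{itemize}
Formula~\eqref{eq:twist} also holds for the functions $2\cosh d_\gamma$ on the Teichm\"uller space of any surface, with the Weil--Petersson bracket~\cite{Gol86}.

\subsection{Non-separating curves}
If $\alpha,\beta$ meet once, then~\eqref{eq:twist} gives $t_\alpha t_\beta(G_\alpha)=G_\beta$. By the braid relation, $(t_\alpha t_\beta)^3$ then fixes $G_\alpha$. The stabilizer of $B_1$ in $\Gamma$ is generated by $t_{B_1},t_{B_2},t_{B_3},t_{A_1}$ and $(t_{B_1}t_{A_2})^3$, so it fixes $G_{B_1}$. Hence the six functions extend to a $\Gamma$-equivariant family $G_\gamma=2\cosh d_\gamma$, with $d_\gamma>0$, indexed by all non-separating curves.

By equivariance, \eqref{eq:twist} holds for all pairs meeting once, and the functions of disjoint curves Poisson commute. Since the six twists generate $\Gamma$, each $G_\gamma$ is a universal Poisson polynomial in the six functions~\eqref{eq:G}.

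At $\tau=0$ formula~\eqref{eq:G} becomes
$$
\tfrac12G_{A_1}=\frac{\cosh d_1+\cosh d_2\cosh d_3}{\sinh d_2\sinh d_3}\cosh u_2\cosh u_3+\sinh u_2\sinh u_3 .
$$
This is the value of $\cosh d_{A_1}$ on the closed surface with Fenchel--Nielsen coordinates $(\ell_i,\theta_i)$. So $\Xc_0$ is the Teichm\"uller space of $\Sigma$, with its Weil--Petersson form and its length functions, in agreement with~\cite{CS23}. The other leaves look hyperbolic after one cut.

\begin{prop}
\label{prop:cut}
Let $B$ be a non-separating curve. For every $z\in\Xc_\tau$ there is a hyperbolic structure $Z_B(z)$ on the two-holed torus $\Sigma\setminus B$, with signed boundary lengths $\ell_B\pm2\tau$, in which every non-separating curve $\gamma$ has half-length $d_\gamma(z)$. The map $Z_B$ identifies the symplectic reduction of $\Xc_\tau$ at a level of $\ell_B$ with the Teichm\"uller space of such structures.
\end{prop}

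\begin{proof}
We may take $B=B_1$. Cut a twice-punctured torus into two annuli along two parallel loops $e,e'$, one based at each puncture. Triangulate the annuli by edges $3,4$ and $5,6$. Consider the structure with shear coordinates $y_3,y_4,y_5,y_6$ and
$$
y_e=e^{\tau+d_1}(y_3y_4y_5y_6)^{-\frac12},\qquad y_{e'}=e^{\tau-d_1}(y_3y_4y_5y_6)^{-\frac12}.
$$
Its signed boundary lengths are $\log(y_e^2y_3y_4y_5y_6)=2\tau+\ell_1$ and $2\tau-\ell_1$.

Label the edges of each annulus so that the traces along the two cores are $G_{B_2}$ and $G_{B_3}$. The curve crossing $e,3,e',5$ turns alternately left and right. By the trace formula in shear coordinates~\cite{Foc97}, its trace is
$$
(y_ey_{e'}y_3y_5)^{-\frac12}\big(1+y_3+y_5+y_3y_5(1+y_e)(1+y_{e'})\big)=G_{A_1}.
$$
For fixed boundary lengths, $y_3,\dots,y_6$ are global coordinates on the Teichm\"uller space, and the Weil--Petersson form is $d\ell_2\wedge d\theta_2+d\ell_3\wedge d\theta_3$. Our map forgets $\theta_1$, so it is the symplectic reduction.

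It matches the traces of $B_2,A_1,B_3$. The twists about these three curves act on both sides by~\eqref{eq:twist}, and the group they generate is transitive on the non-separating curves of the two-holed torus. Hence the map matches the traces of all such curves.
\end{proof}

\subsection{Separating curves}
A separating curve $s$ bounds two one-holed tori. Each of them lies in $Z_B$ for any $B$ in the other. It therefore has a hyperbolic structure, which is determined by the lengths of its interior curves and so does not depend on $B$.

\begin{prop}
\label{prop:sep}
The two tori have the same boundary length $\ell_s=2d_s$. The Hamiltonian flow of $\ell_s$ is complete, and at time $\ell_s$ it is the Dehn twist $t_s$, up to inversion. The symplectic reduction at the level $\ell_s=\ell$ is the product of the Teichm\"uller spaces of two one-holed tori with boundary length $\ell$.
\end{prop}

\begin{proof}
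We may assume that one torus contains $B_3,A_1$ and the other contains $B_1,A_3$. Write $G_{A_1}=c_+e^{u_3}+c_-e^{-u_3}$. In a hyperbolic one-holed torus the boundary half-length is given by $\cosh^2(d_s/2)=(c_+c_--1)\sinh^2d_3$, see~\cite[Section 3.3]{Bus92}. By~\eqref{eq:G},
$$
2c_\pm\sinh d_3=e^{\tau\mp d_3}p_2^-+G_{B_1}p_2+e^{-\tau\pm d_3}p_2^+ .
$$
Setting $m=e^\tau p_2^-+e^{-\tau}p_2^+$ and using $p_2^-p_2^+=p_2^2+1$, we find
$$
4\cosh^2(d_s/2)=m^2+G_{B_1}G_{B_3}\,m\,p_2+(G_{B_1}^2+G_{B_3}^2-4)\,p_2^2 .
$$
This is symmetric in the petals 1 and 3, which proves the first claim.

The flow of $\ell_s$ projects to the Fenchel--Nielsen twist flow on $Z_{B_1}$ and on $Z_{B_3}$. The pair of these projections is a closed embedding of $\Xc_\tau$, which gives the second claim.

On $Z_{B_1}$ we have the coordinates $\ell_s$, the twist along $s$, and the structure of the torus containing $B_3$. The remaining coordinate $\theta_1$ acts on the other torus as the twist along $B_1$. So the fibers of the map to the pair of tori are the flow lines of $\ell_s$. This map is Poisson by~\eqref{eq:twist} and by the commutativity of disjoint curves.
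\end{proof}

\subsection{Comparison with closed surfaces}
We first note a symmetry between the leaves $\Xc_{\pm\tau}$. Expanding~\eqref{eq:G}, we have
$$
G_{A_1}\sinh d_2\sinh d_3=\sum_{\eps_2,\eps_3=\pm1}e^{\eps_2u_2+\eps_3u_3}\prod_{\eps_1=\pm1}\cosh\frac{\tau-\eps\cdot d}2 .
$$
Define
$$
g(y)=\log\frac{\cosh\frac12(\tau-y)}{\cosh\frac12(\tau+y)},\qquad
\delta_i=\frac14\sum_{\eps\in\{\pm1\}^3}\eps_i\,g(\eps\cdot d).
$$
Since $g$ is odd, $\sum_{\eps_1}g(\eps\cdot d)=\eps_2\delta_2+\eps_3\delta_3$. Hence the map
$$
w\colon(d,u,\tau)\longmapsto(d,u+\delta,-\tau)
$$
preserves $G_{A_1}$, and by symmetry all six functions~\eqref{eq:G}. It is Poisson because $\delta$ is a gradient in $d$. Therefore $w$ preserves the lengths of all curves.

\begin{lemma}
\label{lem:dom}
There is a continuous map $z\mapsto z_0$ from $\Xc$ to $\Xc_0$ such that $d_\gamma(z)\ge d_\gamma(z_0)$ for every curve $\gamma$.
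\end{lemma}

\begin{proof}
Let $\gamma$ be non-separating. We claim that $d_\gamma$ is convex in the coordinates $\log y_j$. Choose a seed in which $\gamma$ plays the role of $B_1$, and apply the twist $n$ times. The first coordinate becomes
$$
y_1^{(n)}=\cosh^2(u+nd_\gamma)/\sinh^2d_\gamma ,
$$
where $u$ does not depend on $n$. By the separation formula~\cite[Proposition 3.13]{FZ07}, we have $y_1^{(n)}=y^{c_n}F_n^2/F$. Here $y^{c_n}$ is a Laurent monomial in the initial variables, and $F_n$, $F$ are the $F$-polynomials at the vertices 2 and 7. The second does not depend on $n$, since the vertex 7 is not mutated. The coefficients of $F_n$ are non-negative~\cite{LS15}. So $2d_\gamma=\lim\frac1n\log(y^{c_n}F_n^2)$ is a limit of convex functions.

Let $z_0$ be the midpoint of $z$ and $w(z)$ in the coordinates $\log y_j$. Then $\tau(z_0)=0$, and $d_\gamma(z_0)\le d_\gamma(z)$ by convexity.

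If $s$ is separating, choose $B$ disjoint from $s$ and a non-separating $\gamma\subset\Sigma\setminus B$ crossing $s$. Working in $Z_B$, we get $d_s=\lim d_{t_s^n\gamma}/(n\,i(\gamma,s))$. So the inequality holds for $s$ as well.
\end{proof}

Standard facts about closed hyperbolic surfaces~\cite{Bus92} now transfer to $\Xc$.

\begin{cor}
\label{cor:basic}
\leavevmode
\begin{enumerate}
\item The number of multicurves having length at most $R$ at some point of a given compact subset of $\Xc$ grows polynomially in $R$.
\item The group $\Gamma$ acts properly discontinuously on $\Xc$.
\item There is $\epsilon_0>0$ such that, at any point of $\Xc$, curves shorter than $\epsilon_0$ are disjoint.
\end{enumerate}
\end{cor}

Part (2) follows from (1), because a mapping class is determined up to finite ambiguity by the images of the six curves. We also need one bound from above.

\begin{lemma}
\label{lem:growth}
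Let $B_1,B_2,B_3$ be any theta decomposition, let $g=\prod t_{B_i}^{k_i}$, and let $\gamma$ be non-separating. At every $z\in\Xc$, as $N\to+\infty$,
$$
d_{g^N\gamma}\le N\sum_i|k_i|\,i(\gamma,B_i)\,d_{B_i}+O(1).
$$
\end{lemma}

\begin{proof}
By equivariance we may use the coordinates above. Let $z'\in\Xc_0$ have the same $y_1,\dots,y_6$ as $z$. The bound holds at $z'$, which is a hyperbolic surface with the same $d_{B_i}$. For every $N$, the points $g^{-N}z$ and $g^{-N}z'$ differ only in $\log y_7$, by $\tau$. Mutations are Lipschitz in the coordinates $\log y_j$, and hence so is $\log G_\gamma$. Thus $d_{g^N\gamma}(z)-d_{g^N\gamma}(z')$ is bounded.
\end{proof}

\section{The tree of cycles}
\label{sec:tree}

In this section we fix $z\in\Xc_\tau$ with $\tau>0$, and bound the sum
\begin{equation}
\label{eq:F}
\mathcal F=2\sum_Ph_\tau(-d_P)+\sum_sh_{2\tau}(-d_s),\qquad d_P=\sum_{B\in P}d_B .
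\end{equation}

\subsection{The flow}
Let $x\in H_1(\Sigma;\Z)$ be primitive. The \emph{complex of cycles} $\Bc_x$ consists of the oriented multicurves with positive weights that represent $x$ and support no nonzero null-homologous cycle with non-negative weights. It is contractible, and in genus 2 it is a tree~\cite{BBM10}.

Its vertices are the curves $\alpha$ with $[\alpha]=x$, and the cycles $k\alpha+l\beta$ in the class $x$, where $\alpha,\beta$ are disjoint and $k,l$ are positive integers. An edge is supported on a theta decomposition oriented so that $[\alpha]=[\beta]+[\gamma]$. Along it the cycle changes by $r(\beta+\gamma-\alpha)$, and we use $r$ to measure distance.

The half-length $D(\sum k_\gamma\gamma)=\sum k_\gamma d_\gamma$ is linear on each edge. For a directed edge $e$, let $\Delta_e$ be its slope, and define the \emph{flux}
$$
\mu(e)=h_\tau(-\Delta_e).
$$
By~\eqref{eq:edge}, the reversed edge $\bar e$ satisfies $\mu(e)+\mu(\bar e)=2\tau$.

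\begin{lemma}
\label{lem:vertex}
At every vertex $v$ of $\Bc_x$,
$$
\sum_{e\text{ starting at }v}\mu(e)+\sum_{s\text{ disjoint from }v}h_{2\tau}(-d_s)\le2\tau .
$$
\end{lemma}

\begin{proof}
Suppose $v=\alpha$. The edges at $v$ correspond to the pairs $\{\beta,\gamma\}$ completing $\alpha$ to a theta decomposition, and have slopes $d_\beta+d_\gamma-d_\alpha$. Apply~\eqref{eq:g1} to $Z_\alpha(z)$ and drop the terms $h_\tau(-d_\alpha-d_\beta-d_\gamma)$.

Suppose $v=k\alpha+l\beta$. Cutting $Z_\alpha(z)$ along $\beta$ gives the four-holed sphere of~\eqref{eq:g0}. Label its boundary so that $1$ and $3$ lie on the same side of the oriented curves $\alpha$ and $\beta$. The curves of type $12|34$ are the separating curves disjoint from $v$. A curve $\gamma$ of type $13|24$ has class $\pm([\alpha]+[\beta])$ and gives one edge, of slope $d_\gamma-d_\alpha-d_\beta$. A curve of type $14|23$ has class $\pm([\alpha]-[\beta])$ and gives two edges, of slopes $d_\beta+d_\gamma-d_\alpha$ and $d_\alpha+d_\gamma-d_\beta$. These are all the edges at $v$. Apply~\eqref{eq:g0} and drop the same terms as before.
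\end{proof}

If a path without backtracking enters a vertex along $e$ and leaves along $e'$, then $\mu(e')\le2\tau-\mu(\bar e)=\mu(e)$, so $\Delta_{e'}\ge\Delta_e$. Thus $D$ is convex along geodesics of the tree.

\subsection{Ends}
The separating curves enter Lemma~\ref{lem:vertex} directly. We will find the theta decompositions at the ends of the tree.

Realize all cycles by geodesics of an auxiliary hyperbolic metric on $\Sigma$. For $c,c'\in\Bc_x$, let $f_{c,c'}$ be the 2-chain with boundary $c'-c$, viewed as a function on $\Sigma$ defined up to a constant. These functions add along paths. A step of length $r$ along an edge contributes $\pm r$ times the indicator function of a pair of pants. Hence
\begin{equation}
\label{eq:osc}
\max f_{c,c'}-\min f_{c,c'}\le\dist(c,c').
\end{equation}

\begin{lemma}
\label{lem:ends}
Let $Y$ be one of the two pairs of pants of a theta decomposition $P$, and suppose that $x\cdot B\ne0$ for all $B\in P$. Then there is an end $\xi_Y$ of $\Bc_x$ such that $\mu(e)\ge h_\tau(-d_P)$ for every edge $e$ directed towards $\xi_Y$. Different $Y$ give different ends.
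\end{lemma}

\begin{proof}
Orient the curves $B_i$ of $P$ as the boundary of $Y$, and put $n_i=x\cdot B_i$. Then $n_1+n_2+n_3=0$. Let $K=|n_1n_2n_3|$ and $g=\prod t_{B_i}^{K/n_i}$, where the twists are normalized by $t_B(x)=x+(x\cdot B)[B]$. Then $g(x)=x+K[\partial Y]=x$, so $g$ acts on $\Bc_x$ by an isometry.

There is $c\in\Bc_x$ that crosses each $B_i$ with total weight $|n_i|$. To construct it, mark $|n_i|$ points on $B_i$ and join them by disjoint, coherently oriented arcs in both pairs of pants. The resulting class differs from $x$ by a combination of the $[B_i]$. Add copies of these curves and resolve the crossings according to the orientations. Finally discard null-homologous subcycles. This cannot reduce the crossing weight below the algebraic one.

As $N\to+\infty$, the geodesics $g^Nc$ spiral onto $P$. Each strand crossing $B_i$ winds $NK/|n_i|+O(1)$ times around $B_i$ in the direction of its orientation, and the length outside any neighborhood of $P$ stays bounded. Therefore, at any two fixed generic points $p,q$,
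\begin{equation}
\label{eq:limit}
f_{c,g^Nc}(p)-f_{c,g^Nc}(q)=NK\big(1_Y(p)-1_Y(q)\big)+O(1).
\end{equation}
By~\eqref{eq:osc}, the isometry $g$ is hyperbolic, with translation length $T\ge K$. Let $\xi_Y$ be its attracting end.

A ray towards $\xi_Y$ stays at bounded distance from the points $g^Nc$. By~\eqref{eq:osc} and~\eqref{eq:limit}, the 2-chain swept out along it, divided by the distance travelled, tends to $\frac KT1_Y$ up to a constant. So $\xi_Y$ determines $Y$.

Let $e$ be directed towards $\xi_Y$. For large $N$, the geodesic from the origin of $e$ to $g^Nc$ starts with $e$ and has length $NT+O(1)$. By convexity, $D(g^Nc)\ge NT\Delta_e-O(1)$. On the other hand, Lemma~\ref{lem:growth} gives $D(g^Nc)\le NKd_P+O(1)$. Hence $\Delta_e\le Kd_P/T\le d_P$.
\end{proof}

\begin{prop}
\label{prop:ineq}
For $\tau>0$ we have $\mathcal F\le2\tau$ on $\Xc_\tau$.
\end{prop}

\begin{proof}
Take finitely many $P$ and finitely many $s$. Choose a primitive class $x$ that pairs non-trivially with every curve of these $P$. Each $s$ is disjoint from some vertex of $\Bc_x$: decompose $x$ along the two tori bounded by $s$, and represent each nonzero part by a multiple of a curve.

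Choose a finite subtree $S$ that contains these vertices, and is so large that the rays to the ends $\xi_Y$ leave it through distinct edges. There are two such ends for each $P$. Add the inequalities of Lemma~\ref{lem:vertex} over the vertices of $S$. Every edge inside $S$ contributes $\mu(e)+\mu(\bar e)=2\tau$, and $S$ has one more vertex than it has edges. We get
$$
\sum_{e\text{ leaving }S}\mu(e)+\sum_sh_{2\tau}(-d_s)\le2\tau ,
$$
and Lemma~\ref{lem:ends} finishes the proof.
\end{proof}

\section{Weil--Petersson volume}
\label{sec:volume}

In this section we compute $V(\tau)=\int_{\Xc_\tau/\Gamma}\omega^3/6$. Volumes are taken in the orbifold sense, so the hyperelliptic involution contributes a factor $\frac12$. With this convention we have, by~\cite{Mir07a},
$$
V_{0,4}(L_1,\dots,L_4)=2\pi^2+\tfrac12\textstyle\sum L_i^2,\qquad V_{1,1}(L)=\tfrac1{48}(L^2+4\pi^2).
$$

\begin{lemma}
\label{lem:compact}
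For all $\epsilon,\tau_0>0$, the set of points with $|\tau|\le\tau_0$ at which every curve has length at least $\epsilon$ is compact modulo $\Gamma$.
\end{lemma}

\begin{proof}
Let $B$ be a shortest non-separating curve, of length $\ell$. We first bound $\ell$ in terms of $\tau_0$. The surface $Z_B$ has area $4\pi$. So for large $\ell$ it contains an essential simple arc of length at most 1 with both ends on the boundary.

Consider the pair of pants spanned by this arc and the boundary components it meets. One possibility is that its other boundary curves are two non-separating curves. Then their total length is at most $\ell+2\tau_0+2$, and so $2\ell\le\ell+2\tau_0+2$. Otherwise it is bounded by a separating curve with $\ell_s\le2\ell+4\tau_0+2$. The one-holed torus bounded by $s$ contains a curve of length at most $\ell_s/3+C$, where $C$ is an absolute constant~\cite{Sch93}. In both cases $\ell$ is bounded.

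So $Z_B$ has bounded boundary lengths and no curve shorter than $\epsilon$. By the compactness theorem for bordered surfaces, it contains two disjoint non-separating curves of bounded length. After applying an element of $\Gamma$, we may assume that $d_1,d_2,d_3$ lie in a fixed compact subset of $\R_{>0}$ and that $0\le u_i\le d_i$.
\end{proof}

Let $\kappa_1$ be the first Mumford class on $\Mb_2$, and $\delta_1$ the class of the divisor $\Delta_1$ of curves with a separating node. We recall some facts from~\cite{Mum83}. The space $H^2(\Mb_2;\R)$ is two-dimensional. A class in it is determined by its degrees on the two one-dimensional strata, which are parametrized by $\Mb_{0,4}$ and $\Mb_{1,1}$. These degrees are $(1,\frac1{24})$ for $\kappa_1$ and $(1,-\frac1{24})$ for $\delta_1$. The class $\alpha=\kappa_1+\delta_1$ restricts to zero on $\Delta_1$. Finally $\kappa_1^3=\frac{43}{2880}$ and $\delta_1^3=\frac1{576}$, so that $\alpha^3=\kappa_1^3+\delta_1^3=\frac1{60}$.

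\begin{theorem}
\label{thm:volume}
For every $\tau\in\R$,
$$
V(\tau)=\frac16\int_{\Mb_2}\big(2\pi^2\kappa_1+2\tau^2\alpha\big)^3=\frac{(\tau^2+\pi^2)^3}{45}-\frac{\pi^6}{432}.
$$
\end{theorem}

\begin{proof}
Fix $0<\epsilon<\epsilon_0$. By Corollary~\ref{cor:basic}, the curves of length $\epsilon$ at any point are disjoint. By Propositions~\ref{prop:cut} and~\ref{prop:sep}, their lengths have independent differentials and Poisson commute. The time-one flows of the functions $\ell_\gamma^2/2$ are the Dehn twists, so near such a point these functions generate a torus action on the quotient.

We can therefore take the symplectic cut~\cite{Ler95} of $\Xc_\tau/\Gamma$ along all the hypersurfaces $\ell_\gamma=\epsilon$. That is, we remove the points having a shorter curve, and collapse the twist circles on the boundary. By Lemma~\ref{lem:compact}, the results $M_\tau^\epsilon$ form a proper smooth family of compact symplectic orbifolds over the $\tau$-line. They are stratified by the type of the multicurve of length $\epsilon$. Hence each of them is homeomorphic, together with its strata, to $M_0^\epsilon\simeq\Mb_2$.

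We find the class of the symplectic form by measuring the two strata. The first is the reduction at two non-separating curves of length $\epsilon$. By Proposition~\ref{prop:cut}, it is parametrized by the moduli space of four-holed spheres with boundary lengths $(\epsilon+2\tau,\epsilon-2\tau,\epsilon,\epsilon)$, cut at length $\epsilon$. Its area is $2\pi^2+4\tau^2+O(\epsilon^2)$.

The second is the reduction at a separating and a non-separating curve. It is parametrized by the moduli space of one-holed tori with boundary length $\epsilon$, again cut at length $\epsilon$. Its area is $\pi^2/12+O(\epsilon^2)$.

So the class of the symplectic form is $2\pi^2\kappa_1+2\tau^2\alpha+O(\epsilon^2)$. As $\epsilon\to0$, the volume of $M_\tau^\epsilon$ increases to $V(\tau)$, which gives the first equality. For the second, write the class as $2(\tau^2+\pi^2)\alpha-2\pi^2\delta_1$ and use $\alpha\delta_1=0$.
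\end{proof}

At $\tau=0$ we recover the known volume $43\pi^6/2160$ of the moduli space of closed genus 2 surfaces.

\section{McShane identity in genus 2}

In this section we integrate the inequality of Proposition~\ref{prop:ineq}. For $k$ odd, put $I_k(u)=\int_0^\infty y^kh_u(-y)\,dy$. The function $\log(1+e^y)$ is the convolution of $\max(y,0)$ with the density $\frac14\cosh^{-2}(\zeta/2)$. This gives
$$
I_k(u)=\frac1{(k+1)(k+2)}\int_\R\frac{(u+\zeta)^{k+2}}{4\cosh^2(\zeta/2)}\,d\zeta ,
$$
and in particular
\begin{gather*}
I_1=\tfrac16\big(u^3+\pi^2u\big),\qquad
I_3=\tfrac1{20}\big(u^5+\tfrac{10}3\pi^2u^3+\tfrac73\pi^4u\big),\\
I_5=\tfrac1{42}\big(u^7+7\pi^2u^5+\tfrac{49}3\pi^4u^3+\tfrac{31}3\pi^6u\big).
\end{gather*}

We now unfold the two sums in~\eqref{eq:F}, as in~\cite{Mir07a}. Theta decompositions form one $\Gamma$-orbit, and the three Dehn twists generate a subgroup of index 12 in the stabilizer. In the coordinates $(\ell_i,\theta_i)$ we get
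\begin{align*}
\int_{\Xc_\tau/\Gamma}2\sum_Ph_\tau(-d_P)
&=\frac16\int_{\R_{>0}^3}h_\tau\Big(-\frac{\ell_1+\ell_2+\ell_3}2\Big)\prod_i\ell_i\,d\ell_i=\frac4{45}I_5(\tau)\\
&=\frac2{945}\Big(\tau^7+7\pi^2\tau^5+\frac{49}3\pi^4\tau^3+\frac{31}3\pi^6\tau\Big).
\end{align*}
Separating curves also form one orbit, and the stabilizer can exchange the two tori. By Proposition~\ref{prop:sep},
\begin{align*}
\int_{\Xc_\tau/\Gamma}\sum_sh_{2\tau}(-d_s)
&=\frac12\int_0^\infty h_{2\tau}(-\ell/2)\,V_{1,1}(\ell)^2\,\ell\,d\ell
=\frac1{72}\big(I_5+2\pi^2I_3+\pi^4I_1\big)(2\tau)\\
&=\frac2{945}\Big(20\tau^7+56\pi^2\tau^5+\frac{140}3\pi^4\tau^3+\frac{407}{48}\pi^6\tau\Big).
\end{align*}
Adding these and comparing with Theorem~\ref{thm:volume}, we obtain
\begin{equation}
\label{eq:int}
\int_{\Xc_\tau/\Gamma}\mathcal F=2\tau\Big(\frac{\tau^6+3\pi^2\tau^4+3\pi^4\tau^2}{45}+\frac{43\pi^6}{2160}\Big)=2\tau\,V(\tau).
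\end{equation}

\begin{theorem}
\label{thm:main}
At every positive point of the cluster Poisson variety of type $X_7$, with Casimir $e^\tau$, we have
$$
\sum_P\log\frac{e^{\ell_P/2}+e^{\tau}}{e^{\ell_P/2}+e^{-\tau}}
+\frac12\sum_s\log\frac{e^{\ell_s/2}+e^{2\tau}}{e^{\ell_s/2}+e^{-2\tau}}=\tau .
$$
Here $P$ runs over the theta decompositions of $\Sigma$, and $s$ over its separating curves. The series converge absolutely and locally uniformly.
\end{theorem}

\begin{proof}
The left hand side is $\mathcal F/2$. We have $|h_u(-y)|\le2\sinh|u|\,e^{-y}$, so by Corollary~\ref{cor:basic} the series converge absolutely and locally uniformly. In particular $\mathcal F$ is continuous.

For $\tau>0$, the function $2\tau-\mathcal F$ is non-negative by Proposition~\ref{prop:ineq}, and has integral zero by~\eqref{eq:int}. So it vanishes identically. The case $\tau<0$ follows by applying the symmetry $w$, since $h_u$ is odd in $u$. The case $\tau=0$ is trivial.
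\end{proof}

The same bound shows that the series for $\mathcal F/\tau$ converges locally uniformly near $\Xc_0$. Since $h_u(-y)/u\to2/(1+e^y)$ as $u\to0$, we may let $\tau\to0$ term by term.

\begin{cor}
On every closed hyperbolic surface of genus 2,
$$
\sum_P\frac1{1+e^{\ell_P/2}}+\sum_s\frac1{1+e^{\ell_s/2}}=\frac12 ,
$$
where $P$ runs over the triples of disjoint non-separating simple closed geodesics, and $s$ over the separating simple closed geodesics.
\end{cor}

\end{document}
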